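\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{Necessary and sufficient conditions for the Koml\'os, Major and Tusn\'ady approximation and the central limit theorem for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sum of iid real random variables satisfies the central limit theorem with normalization $\sqrt n$ if and only if the summands are in $\mathbb L^2$. It can be approximated by a Wiener process with error $o(n^{1/p})$, $p>2$, if and only if they are in $\mathbb L^p$. We prove the corresponding equivalences for the logarithm of the norm of a product of iid $d\times d$ matrices, assuming only that the top Lyapunov exponent is simple. The matrices may be singular and their action may be reducible. In the irreducible case, both theorems are governed by the moments of one real random variable, the integrand of Furstenberg's formula. In general, this variable has to be computed in a canonical irreducible factor, and the strong approximation requires one more moment condition. As applications, the usual moment of order $p$ on $\log\|g^{-1}\|$ is lowered to the optimal order $p/2$, and the strong approximation is shown to hold with every polynomial rate for almost every finite family of matrices of prescribed ranks, in any dimension.
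\end{abstract}

\section{Introduction}

Let $(\eps_n)$ be independent real $d\times d$ matrices with common distribution $\mu$, and let $A_n=\eps_n\cdots\eps_1$. When $d=1$, $\log\|A_n\|$ is a sum of iid variables, and one knows exactly when the classical limit theorems hold. The central limit theorem (CLT) at scale $\sqrt n$ is equivalent to a moment of order $2$. For $p>2$, the strong approximation of Koml\'os, Major and Tusn\'ady \cite{KMT,Ma76},
\begin{equation}\label{SA}
\log\|A_n\|-n\lambda-\sum_{i=1}^nN_i=o(n^{1/p})\quad\text{a.s.},
\end{equation}
with iid centered Gaussian variables $N_i$, is equivalent to a moment of order $p$. Our aim is to obtain such equivalences in every dimension.

Let us recall the known sufficient conditions. Suppose first that $\mu$ is carried by $GL_d(\R)$ and is strongly irreducible and proximal, and consider the condition
\begin{equation}\label{Mp}
\int(\log N(g))^p\mu(dg)<\infty,\qquad N(g)=\max(\|g\|,\|g^{-1}\|).
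\end{equation}
The CLT was proved by Le Page \cite{LP} under an exponential moment, and by Benoist-Quint \cite{BQ} under \eqref{Mp} with $p=2$. Cuny-Dedecker-Merlev\`ede \cite{CDM}, building on Berkes-Liu-Wu \cite{BLW}, proved that \eqref{Mp} implies \eqref{SA} for every $p>2$. P\'eneau \cite{Pe24} showed that the projective action contracts exponentially fast without any moment assumption, also for strongly irreducible semigroups of singular matrices. In \cite{Pe26} he obtained stable limits, by showing that cancellations between the factors have twice as many moments as the factors themselves.

Reducible measures on $GL_d(\R)$ with a simple top exponent were studied by Aoun-Guivarc'h \cite{AG}. For these measures, Barrientos-Malicet \cite{BM} recently proved the CLT and a strong approximation with polylogarithmic error, under an exponential moment. For singular matrices, limit theorems are known under positivity assumptions (Hennion \cite{He}, see also \cite{CDMpos}). Duarte-Dur\~aes-Graxinha-Klein \cite{DDGK} proved the CLT for almost every finite family of $2\times2$ matrices having both singular and invertible members.

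Condition \eqref{Mp} is far from necessary: it fails whenever $\mu$ charges the singular matrices. Yet one cannot simply replace $N(g)$ by $\|g\|$. We shall see in Section \ref{secrot} that, when $\mu$ is carried by one projection and one rotation of the plane, the set of exponents $p$ for which \eqref{SA} holds can be any interval $(2,p_0)$, and the CLT can fail.

The right quantity is the variable $\xi=\log\|\eps_1x_0\|$, where the unit vector $x_0$ follows the stationary distribution on the projective space. Furstenberg's formula says that $\E(\xi)=\lambda$. We prove that, if $\mu$ is irreducible with a simple top exponent, then
\[
\text{the CLT holds}\iff\xi\in\mathbb L^2,\qquad\qquad \eqref{SA}\text{ holds}\iff\xi\in\mathbb L^p .
\]
Theorems \ref{thKMT} and \ref{thCLT} give the corresponding criteria without irreducibility.

The existing results on dependent sequences do not reach this criterion. Those of \cite{BLW} and the recent sharp ones of Li-Wu \cite{LW} require a polynomial decay of coupling coefficients in $\mathbb L^p$, which does not follow from $\xi\in\mathbb L^p$. Theorem 1 of \cite{CDM} requires bounded conditional second moments, and Theorem 2 of \cite{CDM} costs a logarithmic moment even when its coefficients decay geometrically. We use instead a coupling \emph{in probability} which is uniform in the starting point. Theorem \ref{thiter} shows that, for random iterates with this property, the strong approximation is equivalent to the moment condition. Theorem \ref{thcoupling} shows that matrix products have this property. Its proof is a variant of the pivotal method of Gou\"ezel \cite{Go} and P\'eneau \cite{Pe24}, in which a counting argument replaces the study of the pivotal process. It does not need strong irreducibility, which fails for every finite family of singular matrices.

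Throughout, $a_n\ll b_n$ means that $a_n\le Cb_n$ with $C$ independent of $n$. The constants $C>0$ and $\rho\in(0,1)$ may change from line to line.

\section{Main results}

\subsection{Products of random matrices}

Let $(\eps_n)_{n\in\Z}$ be iid with distribution $\mu$ on the set of all real $d\times d$ matrices. For $m\le n$, let $A_{m,n}=\eps_n\cdots\eps_{m+1}$ (with $A_{n,n}={\rm Id}$) and $A_n=A_{0,n}$. Norms are euclidean, and $s_1(g)\ge s_2(g)\ge\cdots$ are the singular values of $g$, with $s_2=0$ if $d=1$. If $\log^+\|\eps_1\|$ is integrable, the limits $\lambda_i=\lim n^{-1}\log s_i(A_n)$ exist a.s.\ in $[-\infty,\infty)$. Our standing assumption is
\begin{equation}\tag{H}
\E(\log^+\|\eps_1\|)<\infty\quad\text{and}\quad\lambda:=\lambda_1>\lambda_2 .
\end{equation}

A subspace is invariant if it is mapped into itself by $\mu$-almost every matrix, and $\mu$ is irreducible if the only invariant subspaces are $\{0\}$ and $\R^d$. The exponent of an invariant subspace, or of a quotient of two of them, is the top Lyapunov exponent of the induced action. By Lemma \ref{lemVL} of the Appendix, there is a smallest invariant subspace $V$ with exponent $\lambda$, and $V$ has a largest proper invariant subspace $L$. We call $V/L$ the \emph{dominant factor}, and write $\bar g$ for the action of $g$ on it. This action is irreducible and satisfies (H). If $\mu$ is irreducible, then $\bar g=g$.

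By Lemma \ref{lemOs} and its proof, the top left singular direction of $\bar A_{-n,0}$ converges a.s. Let $\bar x_0$ be a unit vector on the limit line. It is independent of $(\eps_n)_{n\ge1}$, and its direction has a stationary distribution. Define
\[
\xi=\log\|\bar\eps_1\bar x_0\| .
\]
Equivalently, the law of $\xi$ is the limit of the law of $\log\|\bar A_{n+1}\|-\log\|\bar A_n\|$. One has $\E(\xi)=\lambda$.

\begin{Theorem}\label{thKMT}
Assume {\rm (H)} and let $p>2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\E(|\xi|^p)<\infty$ and $\E\big((\log^+\|\eps_1|_V\|)^p\big)<\infty$.
\item[(ii)] There exist $\sigma^2\ge0$ and, on an extension of the probability space, iid variables $(N_i)_{i\ge1}$ with distribution $\mathcal N(0,\sigma^2)$ such that \eqref{SA} holds.
\item[(iii)] The same as (ii), with $O(n^{1/p})$ in place of $o(n^{1/p})$.
\end{enumerate}
If $\mu$ is irreducible, they are also equivalent to $\E(|\xi|^p)<\infty$ alone, and to
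\begin{enumerate}
\item[(iv)] $\log\|A_{n+1}\|-\log\|A_n\|=O(n^{1/p})$ a.s.
\end{enumerate}
\end{Theorem}

So, in the irreducible case, the only obstruction to \eqref{SA} is the occurrence of single steps that are too large.

\begin{Theorem}\label{thCLT}
Assume {\rm (H)}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\E(\xi^2)<\infty$.
\item[(ii)] $n^{-1/2}(\log\|A_n\|-n\lambda)$ converges in distribution to $\mathcal N(0,\sigma^2)$ for some $\sigma^2\ge0$.
\item[(iii)] There are real numbers $b_n$ such that the sequence $n^{-1/2}(\log\|A_n\|-b_n)$ is tight.
\end{enumerate}
\end{Theorem}

Say that a vector $x$ is \emph{persistent} if $\p(A_nx\ne0\text{ for all }n)=1$. For invertible matrices, every non-zero vector is persistent.

\begin{remark}
If $\mu$ is irreducible and $x$ is persistent, then $\log\|A_nx\|-\log\|A_n\|$ converges a.s.\ (Lemmas \ref{lemnd} and \ref{lemOs}). Hence both theorems also hold for $\log\|A_nx\|$.
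\end{remark}

\begin{remark}
The second condition in Theorem \ref{thKMT} (i) cannot be omitted. For $\eps_1=\left(\begin{smallmatrix}1/2&b\\0&1\end{smallmatrix}\right)$ with $b$ non-constant, one has $V=\R^2$ and $\xi=0$, and \eqref{SA} holds if and only if $\log^+|b|\in\mathbb L^p$. We do not treat the case $\lambda_1=\lambda_2$, where the limit law need not be Gaussian \cite[Example 4.15]{BQ}. However, whenever $\lambda_r>\lambda_{r+1}$, the theorems apply to the $r$-th exterior power, that is to $\log(s_1\cdots s_r)(A_n)$.
\end{remark}

\subsection{Random iterates}

We use the setting of \cite{CDM}. Let $(\eps_n)_{n\ge1}$ be iid with values in a measurable space, and let
\[
W_n=F(\eps_n,W_{n-1}),\qquad X_n=h(\eps_n,W_{n-1}),\qquad S_n=X_1+\dots+X_n ,
\]
where $F$ and $h$ are measurable and $h$ is real-valued. The variable $W_0$ is independent of $(\eps_n)_{n\ge1}$, and its distribution $\nu$ is stationary. Let $X_n^*$ be obtained by replacing $W_0$ with a copy independent of $(W_0,(\eps_n)_{n\ge1})$. We write $\p_x$ and $\E_x$ for the conditioning on $W_0=x$. Under $\p_x$, the sequence $(X_n^*)$ still has the stationary law. Our coupling condition is
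\begin{equation}\tag{C}
\E_x\big(|X_n-X_n^*|\wedge1\big)\le C\rho^n\quad\text{for all $n\ge1$ and $\nu$-almost all $x$.}
\end{equation}

\begin{Theorem}\label{thiter}
Assume {\rm (C)} and let $p>2$.
\begin{enumerate}
\item[(a)] If $X_1\in\mathbb L^p$, then $n^{-1}{\rm Var}(S_n)\to\sigma^2$ and, on an extension of the probability space, there are iid $\mathcal N(0,\sigma^2)$ variables $N_i$ with $S_n-n\E(X_1)-\sum_{i=1}^nN_i=o(n^{1/p})$ a.s.
\item[(b)] If $X_1\notin\mathbb L^p$, then $\limsup n^{-1/p}|X_n|=\infty$ with positive probability.
\end{enumerate}
\end{Theorem}

For matrices and a persistent vector $x$, let $X_{n,x}=\log\|A_nx\|-\log\|A_{n-1}x\|$.

\begin{Theorem}\label{thcoupling}
Let $\mu$ be irreducible and satisfy {\rm (H)}. There exist $C>0$ and $\rho\in(0,1)$ such that, for all persistent $x,x'$, all $n\ge1$ and every set $J$ of at most two indices,
\[
\p\big(|X_{n,x}-X_{n,x'}|>C\rho^n\ \big|\ \eps_j,\ j\in J\big)\le C\rho^n\quad\text{a.s.}
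\]
\end{Theorem}

In the irreducible case we take for $W_n$ the line spanned by the vector $x_n$ of Lemma \ref{lemOs}, so that $X_n=\log\|\eps_nx_{n-1}\|$ is distributed as $\xi$ and $S_n=\log\|A_nx_0\|$. The values of $F$ and $h$ on the null set $\{gx=0\}$ are irrelevant. Since $\nu$-almost every $x$ is persistent, Theorem \ref{thcoupling} shows that (C) holds.

\section{Applications}

The moments of $\xi$ can be estimated from short products, thanks to the following lemma.

\begin{Lemma}\label{lemwindow}
Let $\mu$ be irreducible and satisfy {\rm (H)}. Let $X_0=\log\|\eps_0x_{-1}\|$ and $\Delta_n=\log\|A_{-n,0}\|-\log\|A_{-n,-1}\|$. There are a constant $C_0$ and a random integer $R\ge1$ such that $|X_0-\Delta_R|\le C_0$ and $\p(R=n\,|\,\eps_i,\eps_j)\le C\rho^n$ for all $n,i,j$.
\end{Lemma}
\noindent{\bf Proof.} By Lemma \ref{lemVL}, there is a basis $e_1,\dots,e_d$ of persistent vectors. The norm $g\mapsto\max_k\|ge_k\|$ is equivalent to the operator norm. Conditionally on $(\eps_k)_{k\le-n}$, apply Theorem \ref{thcoupling} between the times $-n$ and $0$ to the $d$ pairs $(x_{-n},e_k)$. This gives $\p(|X_0-\Delta_n|>C_0\,|\,\eps_i,\eps_j)\le C\rho^n$. Take for $R$ the first $n$ such that $|X_0-\Delta_n|\le C_0$. \qed

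\subsection{Invertible matrices}

Since $|\xi|\le\log N(\eps_1)$, Theorem \ref{thKMT} shows at once that \eqref{Mp} and $\lambda_1>\lambda_2$ imply \eqref{SA}, with no irreducibility assumption. In the irreducible case, much less than \eqref{Mp} is needed. Let $\kappa_i=\log(\|\eps_i\|\,\|\eps_i^{-1}\|)$.

\begin{corollary}\label{corinv}
Let $\mu$ be an irreducible measure on $GL_d(\R)$ satisfying {\rm (H)}. Let $p\ge2$ and assume that
\begin{equation}\label{condmin}
\E\big((\kappa_1\wedge\kappa_2)^p\big)<\infty .
\end{equation}
Then \eqref{SA} (for $p>2$) or the CLT (for $p=2$) holds if and only if $\log\|\eps_1\|\in\mathbb L^p$. In particular, it holds for every strongly irreducible and proximal $\mu$ such that
\[
\log\|\eps_1\|\in\mathbb L^p\quad\text{and}\quad\log^+\|\eps_1^{-1}\|\in\mathbb L^{p/2}.
\]
\end{corollary}

The gain of a factor $2$ is the phenomenon found by P\'eneau \cite{Pe26} in his study of convergence in distribution.

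\medskip\noindent{\bf Proof.} For every $i$, one has $\|g_n\cdots g_1\|\ge\|g_i\|\prod_{j\ne i}\|g_j^{-1}\|^{-1}$. Choosing the index for which $\kappa_i$ is largest, we get
\[
0\le\sum_{-n<i\le0}\log\|\eps_i\|-\log\|A_{-n,0}\|\le K_n:=\sum_{-n<i<j\le0}\kappa_i\wedge\kappa_j .
\]
The same bound holds for $A_{-n,-1}$, so that $\big|\Delta_n-\log\|\eps_0\|\big|\le K_n$. By Lemma \ref{lemwindow},
\[
\E(K_R^p)\le C\sum_{n\ge1}n^{2p}\rho^n\,\E\big((\kappa_1\wedge\kappa_2)^p\big)<\infty .
\]
Hence $X_0-\log\|\eps_0\|\in\mathbb L^p$, and Theorems \ref{thKMT} and \ref{thCLT} apply. For the last statement, $(\kappa_1\wedge\kappa_2)^p\le(\kappa_1\kappa_2)^{p/2}$, and (H) holds by the theorem of Guivarc'h-Raugi \cite{GR}. \qed

Condition \eqref{condmin} is the best possible condition on the law of $\kappa_1$. Indeed, take any integrable law on $[0,\infty)$ which violates it. Let $\eps_i=O_i\,{\rm diag}(1,e^{-\kappa_i})$, where $O_i$ is independent of $\kappa_i$, and is the quarter turn with probability $1/2$ and a uniform rotation otherwise. This measure is strongly irreducible and proximal, and $\|\eps_i\|=1$. When $O_1$ is the quarter turn, $X_1+X_2\le\log\|\eps_2\eps_1\|=-(\kappa_1\wedge\kappa_2)$. Therefore $\xi\notin\mathbb L^p$.

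\subsection{Singular matrices}

\begin{corollary}\label{corgrowth}
Assume {\rm (H)}. If, for some $q>p$, the moments $\E\big(|\log\|\bar A_n\||^q\big)$ are finite and grow subexponentially in $n$, then $\xi\in\mathbb L^p$.
\end{corollary}
\noindent{\bf Proof.} Apply Lemma \ref{lemwindow} to the dominant factor. By H\"older's inequality, $\E(|\Delta_R|^p)\le\sum_n\|\Delta_n\|_q^p(C\rho^n)^{1-p/q}<\infty$. \qed

Say that $\theta\in\R^N$ is \emph{Diophantine} if there is $C$ with the following property: for every $n\ge1$ and every polynomial $Q$ of degree at most $n$ with integer coefficients bounded by $e^n$, either $Q(\theta)=0$ or $|Q(\theta)|\ge\exp(-Cn^C)$. This property is preserved by polynomial maps with integer coefficients. Vectors with algebraic coordinates have it, by Liouville's inequality.

So does Lebesgue-almost every vector. Indeed, let $Q\neq0$ be as above and $\eta\le1$. Factoring $Q$ in its last variable and using induction on $N$, one sees that $|Q|\ge\eta^n$ on a fixed cube, outside a set of measure $O(n\eta)$. There are $\exp(O(n^{N+1}))$ such polynomials, and one concludes by the Borel-Cantelli lemma with $\eta=\exp(-n^{N+2})$.

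\begin{corollary}\label{corsing}
The CLT and, for every $p>2$, the approximation \eqref{SA} hold in the two following cases.
\begin{enumerate}
\item[(a)] $\mu$ has finite support, satisfies {\rm (H)}, and the entries of its matrices form a Diophantine vector.
\item[(b)] $\mu$ has support $\{b_1c_1,\dots,b_kc_k\}$, where $k\ge2$, $b_i$ is a $d\times r_i$ matrix, $c_i$ is a $r_i\times d$ matrix, the ranks $1\le r_1\le\dots\le r_k\le d$ are arbitrary, and $(b_i,c_i)_{i\le k}$ lies outside a Lebesgue null set.
\end{enumerate}
\end{corollary}

Item (b) extends the CLT of \cite{DDGK} to all dimensions and ranks.

\medskip\noindent{\bf Proof.} (a) Call word a product of matrices of the support. The unital algebra spanned by the $\bar u$, where $u$ is a word, acts irreducibly, so its trace form is non-degenerate. Fix finitely many words spanning it. If $w$ is a word of length $n$ and $\bar w\ne0$, then ${\rm tr}(\bar w\bar u)\ne0$ for one of these words $u$. So $\bar w\bar u$ has a non-zero eigenvalue, which is an eigenvalue of $wu$. The non-zero coefficients of the characteristic polynomial of $wu$ have modulus between $\exp(-Cn^C)$ and $e^{Cn}$. Hence its non-zero roots have modulus at least $\exp(-Cn^C)$, and the same lower bound holds for $\|\bar w\|$. Thus $|\log\|\bar A_n\||\le Cn^C$ a.s., and Corollary \ref{corgrowth} applies.

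(b) By (a), it is enough to check (H). Let $r=r_1$ and $g_i=b_ic_i$. For a word $w$ in $g_2,\dots,g_k$, possibly empty, $\det(c_1wb_1)$ is a non-zero polynomial in the parameters (evaluate it at the coordinate inclusions and projections). So, for almost every parameter, all the $c_1wb_1$ are invertible, and $\log N(c_1wb_1)$ is bounded by a polynomial in the length of $w$. The polynomial map sending the parameters to $(c_1b_1,c_1g_2b_1)$ reaches every pair of invertible $r\times r$ matrices. Hence, for almost every parameter, the entries of this pair are algebraically independent, and the pair generates a Zariski dense subgroup of $GL_r(\R)$.

At the $j$-th occurrence of $g_1$, the product $A_n$ equals $b_1M_{j-1}\cdots M_1c_1w_0$, where the $M_i=c_1w_ib_1$ are iid and the words $w_i$ have geometric length. Thus $\log N(M_1)$ is integrable, and the exponents of $(M_i)$ are finite and simple by the theorem of Gol'dsheid-Margulis \cite{GM}. Since $b_1$ is one-to-one and $c_1w_0$ is onto, $\lambda_1,\dots,\lambda_r$ are these exponents multiplied by $\mu\{g_1\}$, and $\lambda_i=-\infty$ for $i>r$. \qed

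\subsection{A projection and a rotation}\label{secrot}

Let $\mu$ give mass $1/2$ to the orthogonal projection of $\R^2$ on the first axis, and mass $1/2$ to the rotation of angle $\theta=\pi\alpha/2$, with $\alpha$ irrational. Let
\[
\Sigma_p=\sum_{n\ge0}2^{-n}\big|\log|\cos n\theta|\big|^p .
\]
A run of $n$ rotations between two projections multiplies the norm by $|\cos n\theta|$. So $\lambda_2=-\infty$, (H) holds if and only if $\Sigma_1<\infty$, and then $\E(|\xi|^p)=\Sigma_p/4$. Under (H), the CLT is therefore equivalent to $\Sigma_2<\infty$, and \eqref{SA} to $\Sigma_p<\infty$.

Given $p_0>1$, choose $\alpha$ so that the denominators $q_j$ of its convergents satisfy $\log q_{j+1}\sim2^{q_j/p_0}$. The number $|\cos n\theta|$ is comparable to the distance from $n\alpha$ to the odd integers. This distance is at least $1/(2q_{j+1})$ for $q_j\le n<q_{j+1}$. It is at most $1/q_{j+1}$ for $n=q_j$ when the corresponding numerator is odd, which happens infinitely often. Hence $\Sigma_p<\infty$ if and only if $p<p_0$. Every threshold thus occurs with two matrices of norm one, and some condition on the entries is needed in Corollary \ref{corsing}.

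\section{Proofs of the main results}

We use freely the vectors $x_n$ and $y_n$ of Lemma \ref{lemOs}, and we write $a_n=\log\|A_n\|$.

\subsection{Proof of Theorem \ref{thcoupling}}

\begin{Lemma}\label{lemnd}
Let $\mu$ be irreducible and satisfy {\rm (H)}.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $\p(\|A_nv\|\ge c\|A_n\|\text{ for all }n)\ge c$ for every unit vector $v$.
\item[(b)] If $v$ is persistent, then $\langle y_0,v\rangle\ne0$ a.s.
\end{enumerate}
\end{Lemma}
\noindent{\bf Proof.} The vectors $v$ such that $\langle y_0,v\rangle=0$ a.s.\ form a proper subspace. It is invariant, by Lemma \ref{lemOs} (b) and the independence of $\eps_1$ and $y_1$. So it is $\{0\}$. Hence, for each unit $v$, the variable $\inf_n\|A_nv\|/\|A_n\|$ is positive with positive probability. It is a $1$-Lipschitz function of $v$, and (a) follows by compactness. By (a) and Lemma \ref{lemOs}, $\p(\langle y_0,v\rangle\ne0\,|\,\eps_1,\dots,\eps_n)\ge c$ on $\{A_nv\ne0\}$. L\'evy's zero-one law gives (b). \qed

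The lemma also applies to the transposed sequence, with $x_0$ in place of $y_0$.

\medskip\noindent{\it Step 1. Choice of the constants.} Let $\eta=10^{-4}/5$. Let $r\ge1$ be the smallest rank that some $A_l$, $l\ge1$, takes with positive probability, and fix such an $l$. By Fubini's theorem, almost every value $\pi_0$ of $A_l$ of rank $r$ is such that all the products $A_n\pi_0$ and $\pi_0A_{-n,0}$ have rank $r$ a.s. Fix such a $\pi_0$ in the support of the law of $A_l$ restricted to the matrices of rank $r$. The non-zero vectors of ${\rm Im}\,\pi_0$ are persistent, and those of ${\rm Im}\,\pi_0^T$ are persistent for the transposed sequence.

By Lemma \ref{lemnd} (b) and compactness, there are $\delta\in(0,1)$ and a neighborhood $\Pi$ of $\pi_0$ among the matrices of rank $r$ such that
\[
\p(|\langle y_0,v\rangle|\le2\delta)\le\eta,\qquad\p(|\langle x_0,v'\rangle|\le2\delta)\le\eta
\]
for all $\pi\in\Pi$ and all unit vectors $v\in{\rm Im}\,\pi$, $v'\in{\rm Im}\,\pi^T$. Note that $\p(A_l\in\Pi)>0$.

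Call a matrix $B$ \emph{thin} if $s_2(B)\le\delta^4\|B\|/8$. By (H) and Lemma \ref{lemOs} (a), we can fix $m$ so large that $\p(A_m\text{ is not thin})\le\eta$, and that the events $\{\|A_mv\|<\delta\|A_m\|\}$ and $\{\|A_m^Tv'\|<\delta\|A_m\|\}$ have probability at most $2\eta$ for all such $v,v'$. Apply this to the top singular vectors of a matrix (or vector) $w$. For $\pi\in\Pi$, we get
\begin{equation}\label{schottky}
\begin{aligned}
\p(\|A_mw\|<\delta\|A_m\|\|w\|)&\le2\eta&&\text{if $w$ is of the form $\pi w'$,}\\
\p(\|wA_m\|<\delta\|w\|\|A_m\|)&\le2\eta&&\text{if $w$ is of the form $w'\pi$.}
\end{aligned}
\end{equation}

\noindent{\it Step 2. Good pairs.} Cut $\{1,\dots,n-1\}$ into consecutive slots of length $2l+m$, ignoring a last incomplete one. A slot is \emph{active} if it does not meet $J$, and if the product of its first $l$ matrices and the product of its last $l$ matrices are both in $\Pi$. The number $N$ of active slots is binomial and independent of $(\eps_j)_{j\in J}$. So there is $c'>0$ such that $\p(N<c'n\,|\,\eps_j,j\in J)\le C\rho^n$.

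From now on we condition on all the matrices, except the $m$ middle ones of each active slot. Then
\[
A_{n-1}=u_NB_Nu_{N-1}\cdots B_1u_0 ,
\]
where the $u_i$ and $\eps_n$ are fixed and the $B_i$ are independent copies of $A_m$. For $0\le i<j\le N+1$, let $w_{i,j}=u_{j-1}B_{j-1}\cdots B_{i+1}u_i$. This matrix has the form $\pi w'$ if $j\le N$, and the form $w'\pi$ if $i\ge1$. For $i,j\in\{1,\dots,N\}$, we say that
\begin{itemize}
\item $(0,j)$ is good if $B_j$ is thin and $\|B_jv\|\ge\delta\|B_j\|\|v\|$ for $v=w_{0,j}x$ and for $v=w_{0,j}x'$;
\item $(i,j)$, with $i<j$, is good if $B_j$ is thin and $\|B_jw_{i,j}B_i\|\ge\delta^2\|B_j\|\|w_{i,j}\|\|B_i\|$;
\item $(i,N+1)$ is good if $\|wB_i\|\ge\delta\|w\|\|B_i\|$ for $w=w_{i,N+1}$ and for $w=\eps_nw_{i,N+1}$.
\end{itemize}
Otherwise the pair is bad. In all three cases, the status of a pair $(i,j)$ depends only on the $B_k$ with $i\le k\le j$. By Step 1,
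\begin{equation}\label{bad}
\p\big((i,j)\text{ is bad}\ \big|\ B_k,\ k\notin\{i,j\}\big)\le5\eta .
\end{equation}

\noindent{\it Step 3. A long chain of good pairs.} Start with a stack containing only $0$. For $j=1,\dots,N$ in turn, let $i$ be the top of the stack. If $(i,j)$ is good, put $j$ on the stack. Otherwise record the pair $(i,j)$, discard $j$, and remove $i$ from the stack unless $i=0$. After this, as long as the top $i$ is not $0$ and $(i,N+1)$ is bad, record this pair and remove $i$. Let $0<i_1<\dots<i_k$ be the final stack. If $k\ge1$, the pairs $(0,i_1),(i_1,i_2),\dots,(i_k,N+1)$ are all good.

Each of the $N-k$ other indices of $\{1,\dots,N\}$ belongs to exactly one recorded pair, so at least $(N-k)/2$ pairs are recorded. When $(i,j)$ is recorded, $i$ has stayed on the stack since time $i$ and is on top. So every index strictly between $i$ and $j$ belongs to a shorter recorded pair contained in $[i,j]$. This non-crossing property has two consequences.

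First, the recorded family is determined by giving each index of $\{1,\dots,N\}$ one of five labels: unpaired, paired with $0$, paired with $N+1$, left end of an inner pair, right end of an inner pair. So there are at most $5^N$ possible families.

Second, fix a possible family and list its pairs by increasing length. The ends in $\{1,\dots,N\}$ of a given pair lie in none of the intervals $[i,j]$ listed before it. By \eqref{bad} and successive conditioning, the $t$ pairs of the family are all bad with probability at most $(5\eta)^t$. Therefore
\begin{equation}\label{peierls}
\p(k<N/2)\le5^N(5\eta)^{N/4}=2^{-N}.
\end{equation}

\noindent{\it Step 4. Contraction along the chain.} This step is a form of the avalanche principle of Goldstein-Schlag \cite{GS}. Let $k\ge1$. Since $x$ and $x'$ are persistent, all the matrices and vectors of Step 2 are a.s.\ non-zero. Let $b_q$ and $w_q$ be $B_{i_q}$ and $w_{i_q,i_{q+1}}$ divided by their norms. Let $e_q$ be a top left singular vector of the thin matrix $b_q$.

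Suppose that $\|v\|\le1$ and $\|b_qv\|\ge\delta^2/2$. The component of $z=b_qv/\|b_qv\|$ orthogonal to $e_q$ has norm at most $\delta^2/4$, so $\|z\pm e_q\|\le\sqrt2\delta^2/4$ for one sign. Hence, for every matrix $g$ with $\|g\|\le1$,
\begin{equation}\label{aval}
\|gz\|\ge\|gb_q\|-\delta^4/8-\sqrt2\delta^2/4\ge\|gb_q\|-\delta^2/2 .
\end{equation}
Let $z_q$ and $z_q'$ be the normalized images of $x$ and $x'$ just after $B_{i_q}$ has acted. Since $(0,i_1)$ is good, \eqref{aval} applies to $z_1$ and $z_1'$. If it applies to $z_q$ and $z_q'$ with $q<k$, then $\|b_{q+1}w_qz_q\|$ and $\|b_{q+1}w_qz'_q\|$ are at least $\delta^2/2$. So it applies to $z_{q+1}$ and $z'_{q+1}$, and
\[
\|z_{q+1}\wedge z_{q+1}'\|\le\frac{\delta^4/8}{(\delta^2/2)^2}\|z_q\wedge z_q'\|=\frac12\|z_q\wedge z_q'\| .
\]
Thus $\|z_k\pm z_k'\|\le3\cdot2^{-k}$ for one sign. Let $w$ be $w_{i_k,N+1}$ or $\eps_nw_{i_k,N+1}$, divided by its norm. By \eqref{aval}, $\|wz_k\|$ and $\|wz'_k\|$ are at least $\delta/2$, so their logarithms differ by at most $6\cdot2^{-k}/\delta$. Using both choices of $w$, we obtain
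\[
|X_{n,x}-X_{n,x'}|\le12\cdot2^{-k}/\delta .
\]
Together with \eqref{peierls} and the lower bound on $N$, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thiter}}

We begin with three consequences of (C), which will also be used for Theorem \ref{thCLT}. The first one gives Gordin's decomposition \cite{Gor}.

\begin{Lemma}\label{lemmart}
Assume {\rm (C)} and $X_1\in\mathbb L^q$ with $q>1$. Then, for $\nu$-almost all $x$,
\begin{equation}\label{pointwise}
|\E_x(X_n)-\E(X_1)|\le\E_x|X_n-X_n^*|\le C\rho^n\big(1+(\E_x|X_n|^q)^{1/q}\big).
\end{equation}
The series $u(x)=\sum_{n\ge1}(\E_x(X_n)-\E(X_1))$ converges a.e.\ and in $\mathbb L^q(\nu)$, and the variables $D_n=X_n-\E(X_1)+u(W_n)-u(W_{n-1})$ are stationary martingale differences in $\mathbb L^q$.
\end{Lemma}
\noindent{\bf Proof.} With $\Delta=|X_n-X_n^*|$, H\"older's inequality gives
\[
\E_x(\Delta)\le\E_x(\Delta\wedge1)+(\E_x\Delta^q)^{1/q}\,\p_x(\Delta>1)^{1-1/q},
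\]
whence \eqref{pointwise}. The right-hand side of \eqref{pointwise} has norm $O(\rho^n)$ in $\mathbb L^q(\nu)$. Finally, $u(x)-\E_x(u(W_1))=\E_x(X_1)-\E(X_1)$. \qed

The second one adapts an inequality of Peligrad \cite{Pel} for $\varphi$-mixing sequences.

\begin{Lemma}\label{lemmax}
Assume {\rm (C)} and let $r\ge1$, $\eta=3^{-r}/4$. Let $f$ be $1$-Lipschitz with $f(X_1)\in\mathbb L^r$. Put $T_k=\sum_{i\le k}f(X_i)$, $T=\max_{k\le n}|T_k|$ and $Z=\max_{i\le n}|f(X_i)|$. If $\p(T>b)\le\eta$, then
\[
\E(T^r)\le C\big(1+b^r+\E(Z^r)\big),
\]
where $C$ does not depend on $f$, $n$ and $b$.
\end{Lemma}
\noindent{\bf Proof.} By (C), there is $\ell$ such that $\p_x(\sum_{j>\ell}|X_j-X_j^*|>1)\le\eta$ for almost all $x$. Let $t\ge b+1$, and let $\tau$ be the first $k$ with $|T_k|>t$. If $T>3t$ and $(\ell+1)Z\le t$, then $|T_k-T_{\tau+\ell}|>t$ for some $k\in(\tau+\ell,n]$. By the Markov property at $\tau$ and comparison with the stationary sequence $(X_j^*)$, this last event has conditional probability at most $2\eta$. Thus
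\[
\p(T>3t)\le2\eta\,\p(T>t)+\p((\ell+1)Z>t).
\]
Integrating against $rt^{r-1}dt$ gives $(3^{-r}-2\eta)\E(T^r)\le(b+1)^r+(\ell+1)^r\E(Z^r)$. \qed

\begin{Lemma}\label{lemBC}
Assume {\rm (C)} and let $G(t)=\p(|X_1|>t)$. For any finite family of thresholds $(t_i)_{i\in I}$,
\[
\p(|X_i|>t_i\text{ for some }i\in I)\ge\frac{\sum_IG(t_i)}{C+2\sum_IG(t_i-1)} .
\]
\end{Lemma}
\noindent{\bf Proof.} For $i<j$, (C) gives $\p(|X_i|>t_i,|X_j|>t_j)\le G(t_i)(G(t_j-1)+C\rho^{j-i})$. Apply the inequality $\p(Y>0)\ge(\E Y)^2/\E(Y^2)$ to the number $Y$ of exceedances. \qed

\noindent{\it Proof of (b).} Take $t_i=Ki^{1/p}$ and $I=\{n_0,\dots,n\}$. Then $\sum_IG(t_i)\to\infty$ as $n\to\infty$. Since $t_i-1\ge t_{[i/2]}$ for large $i$, we have $\sum_IG(t_i-1)\le2\sum_IG(t_i)+O(1)$. By Lemma \ref{lemBC}, $\p(\sup_{i\ge n_0}i^{-1/p}|X_i|>K)\ge1/4$ for all $n_0$ and $K$, which proves (b).

\medskip\noindent{\it Proof of (a).} By Lemma \ref{lemmart}, the covariances of $(X_n)$ decay geometrically, and
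\[
\sigma^2:={\rm Var}(X_1)+2\sum_{i\ge1}{\rm Cov}(X_1,X_{i+1})=\lim n^{-1}{\rm Var}(S_n)=\E(D_1^2).
\]
If $\sigma=0$, then $S_n-n\E(X_1)=u(W_0)-u(W_n)$. This is $o(n^{1/p})$ a.s., because $u\in\mathbb L^p(\nu)$. Assume now that $\sigma>0$.

We use the following form of the method of Berkes-Liu-Wu \cite{BLW}. Given positive numbers $M_k$ and non-decreasing positive integers $m_k=o(3^{2k/p}/k)$, let $\varphi_k(t)=(t\wedge M_k)\vee(-M_k)$ and
\[
Y_{k,j}=\varphi_k(X_j)-\E\varphi_k(X_j),\qquad\tilde Y_{k,j}=\E(Y_{k,j}\,|\,\eps_{j-m_k},\dots,\eps_j).
\]
Let $T_{k,\ell}$ and $\tilde T_{k,\ell}$ be the sums of these variables over $3^{k-1}<j\le3^{k-1}+\ell$. Let $\sigma_k^2=\sum_{|i|\le m_k}{\rm Cov}(\tilde Y_{k,j},\tilde Y_{k,j+i})$, which does not depend on $j>2m_k$.

\begin{Proposition}[{\cite[Proposition 21]{CDM}}]
Let $X_1\in\mathbb L^p$, $p>2$, and suppose that the series defining $\sigma^2$ converges. Assume that, summing over large $k$,
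\begin{align}
&\sum_k3^{k(p-1)/p}\,\E|X_1-\varphi_k(X_1)|<\infty,\label{B1}\\
&\sum_k3^{-k/p}\,\E\Big(\max_{\ell\le2\cdot3^{k-1}}|T_{k,\ell}-\tilde T_{k,\ell}|\Big)<\infty,\label{B2}\\
&\sum_k3^{k(1-r/p)}m_k^{-1}\,\E\Big(\max_{\ell\le3m_k}|\tilde T_{k,\ell}|^r\Big)<\infty\quad\text{for some }r>2,\label{B3}
\end{align}
and that
\begin{equation}\label{B4}
3^k(\sigma_k-\sigma)^2=o(3^{2k/p}/\log k).
\end{equation}
Then the strong approximation of Theorem \ref{thiter} (a) holds.
\end{Proposition}

In \cite{CDM} the sequence is redefined on a new space. The usual gluing lemma turns this into an extension of the original one.

We choose $M_k=3^{k/p}$, $r=2p$ and $m_k=[3^{\theta k}]$ with $\theta=\min(1,p-2)/(4p)$. Condition \eqref{B1} follows from $X_1\in\mathbb L^p$ and Fubini's theorem. Replacing $W_{j-m_k-1}$ by an independent copy, as in \cite[Lemma 24]{CDM}, and using \eqref{pointwise}, we get
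\[
\|Y_{k,j}-\tilde Y_{k,j}\|_1\le\|X_{m_k+1}-X^*_{m_k+1}\|_1\ll\rho^{m_k}.
\]
As $|Y_{k,j}-\tilde Y_{k,j}|\le4M_k$, each norm $\|Y_{k,j}-\tilde Y_{k,j}\|_s$, $1\le s<\infty$, decays faster than any power of $3^{-k}$. This proves \eqref{B2}. It also allows us to replace $\tilde Y$ by $Y$ in \eqref{B3} and in $\sigma_k^2$.

Apply Lemma \ref{lemmax} with $f(t)=|t|\wedge M_k$, $n=3m_k$ and $b=n\E|X_1|/\eta$. It gives
\[
\E\Big(\max_{\ell\le3m_k}|T_{k,\ell}|^{2p}\Big)\ll m_k^{2p}+m_k\E\big((|X_1|\wedge M_k)^{2p}\big).
\]
Now $\sum_k3^{-k}m_k^{2p-1}<\infty$, and $\sum_k3^{-k}(|X_1|\wedge M_k)^{2p}\ll|X_1|^p$. So \eqref{B3} holds.

Finally, $\|X_1-\varphi_k(X_1)\|_{p/(p-1)}\ll M_k^{2-p}$. By H\"older's inequality, the truncation changes each covariance by $O(M_k^{2-p})$. Hence $|\sigma_k-\sigma|\le\sigma^{-1}|\sigma_k^2-\sigma^2|\ll m_kM_k^{2-p}$. This gives \eqref{B4}, since $2\theta<(p-2)/p$. \qed

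\subsection{Proof of Theorem \ref{thKMT}}

\noindent{\it Some preliminary reductions.} Let $\bar a_n=\log\|\bar A_n\|$, and let $(x_n)$ be given by Lemma \ref{lemOs} for the action on $V$. The vector $x_0$ grows at rate $\lambda$. By Lemma \ref{lemOs}, applied on $\R^d$ and on $V$,
\begin{equation}\label{red1}
a_n-\log\|A_nx_0\|\quad\text{and}\quad\log\|A_n|_V\|-\log\|A_nx_0\|\quad\text{converge a.s.}
\end{equation}
So we may and do assume that $V=\R^d$. Multiplying the matrices by $e^{-\lambda}$, we also assume that $\lambda=0$.

Since $L$ has a negative exponent, the class $\hat x_n$ of $x_n$ in $V/L$ is a.s.\ non-zero. We have $\log\|\bar A_n\hat x_0\|=\log\|A_nx_0\|+\log\|\hat x_n\|$, and the law of the last term does not depend on $n$. So $n^{-1}\log\|\bar A_n\hat x_0\|\to0$ in probability. By Lemma \ref{lemOs} on $V/L$, $\bar a_n-\log\|\bar A_n\hat x_0\|$ converges a.s. Therefore
\begin{equation}\label{red2}
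(a_n-\bar a_n)_{n\ge1}\text{ is tight.}
\end{equation}

By Lemma \ref{lemVL}, the support of the law $\nu$ of $x_0$ contains $d$ independent lines. Taking small balls around them, we get sets $U_1,\dots,U_d$ of positive $\nu$-measure and $c>0$ such that every matrix $g$ has an index $i(g)$ with
\begin{equation}\label{balls}
\|gx\|\ge c\|g\|\quad\text{for all unit }x\in U_{i(g)} .
\end{equation}

\noindent{\it The irreducible case.} By \eqref{balls}, $\p(\xi>t+\log c)\ge\min_i\nu(U_i)\,\p(\log\|\eps_1\|>t)$. So (i) reduces to $\xi\in\mathbb L^p$. By \eqref{red1} and Theorems \ref{thiter} and \ref{thcoupling}, (i) implies (ii), and (iv) implies (i). Clearly (ii) implies (iii), and (iii) implies (iv).

\medskip\noindent{\it The general case.} Assume that $L\neq\{0\}$. Let $C_{k,j}=A_{k,j}|_L$, and let $\beta>0$ be such that the exponent of $L$ is less than $-2\beta$. If $\log^+\|\eps_1\|\in\mathbb L^p$, Lemma \ref{lemupper} shows that a.s., uniformly in $0\le k\le j\le 2n$,
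\begin{equation}\label{upper}
\log\|C_{k,j}\|\le-2\beta(j-k)+o(n^{1/p}),\qquad\log\|A_{k,j}\|\le j-k+o(n^{1/p}).
\end{equation}

Assume (i). By the irreducible case, $\bar a_n=\sum_{i\le n}N_i+o(n^{1/p})$ a.s. The largest increase before time $n$ of a Gaussian random walk with negative drift is $O(\log n)$ a.s. Hence $\bar a_k\le\bar a_n+\beta(n-k)+o(n^{1/p})$, uniformly in $0\le k\le n$. The block triangular form of the matrices and \eqref{upper} give
\[
\|\bar A_n\|\le\|A_n\|\le\|\bar A_n\|+\|C_{0,n}\|+\sum_{k=1}^n\|C_{k,n}\|\,\|\eps_k\|\,\|\bar A_{k-1}\|\le\|\bar A_n\|e^{o(n^{1/p})} .
\]
This proves (ii).

Assume now (iii). By \eqref{red1}, $\log\|\eps_nx_{n-1}\|=O(n^{1/p})$ a.s. Fix $i$, and let $n_1<n_2<\cdots$ be the times $n\ge1$ at which $x_{n-1}\in U_i$. The matrices $\eps_{n_j}$ are iid with law $\mu$, and $n_j\sim j/\nu(U_i)$ by the ergodic theorem. By \eqref{balls}, the iid variables ${\bf 1}_{\{i(\eps_{n_j})=i\}}\log^+\|\eps_{n_j}\|$ are a.s.\ $O(j^{1/p})$. By the Borel-Cantelli lemma, they are in $\mathbb L^p$. Summing over $i$, we get $\log^+\|\eps_1\|\in\mathbb L^p$, and so \eqref{upper} holds.

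Let $\Gamma$ be a finite random variable such that $|a_n-\sum_{i\le n}N_i|\le\Gamma n^{1/p}$ for all $n$. Let $K$ be an integer with $2\beta K>3\Gamma+1$, and put $j=[Kn^{1/p}]$. Almost surely, for every integer $K$, $\sum_{n<i\le n+j}N_i=o(n^{1/p})$. So
\[
a_{n+j}\ge a_n-(3\Gamma+o(1))n^{1/p}.
\]
Splitting the values of $A_n$ along $L$ and $L^\perp$, we also have
\[
\|A_{n+j}\|\le\|C_{n,n+j}\|\,\|A_n\|+\|A_{n,n+j}\|\,\|\bar A_n\| .
\]
By \eqref{upper} and the choice of $K$, the first term on the right is at most $\|A_{n+j}\|/2$ for large $n$. Using \eqref{upper} again, $a_n\ge\bar a_n\ge a_{n+j}-j-o(n^{1/p})\ge a_n-O(n^{1/p})$. Hence $\bar a_{n+1}-\bar a_n=O(n^{1/p})$ a.s., and $\xi\in\mathbb L^p$ by the irreducible case. \qed

\subsection{Proof of Theorem \ref{thCLT}}

By \eqref{red1} and \eqref{red2}, we may assume that $\mu$ is irreducible and that $\lambda=0$, and we may replace $a_n$ by $S_n=\log\|A_nx_0\|$. The sequence $(\eps_n,W_n)$ is ergodic, as a factor of an iid sequence. So (i) implies (ii), by Lemma \ref{lemmart} with $q=2$ and the CLT for stationary ergodic martingale differences. Obviously (ii) implies (iii).

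Assume (iii). Since $S_{2n}-S_n$ is distributed as $S_n$, we have $|b_{2n}-2b_n|\ll\sqrt n$. Since $b_n/n\to0$, summing along the sequence $(2^jn)_{j\ge0}$ gives $|b_n|\ll\sqrt n$. So $S_n/\sqrt n$ and $a_n/\sqrt n$ are tight. By Lemma \ref{lemnd} (a), there is $K$ such that
\begin{equation}\label{small}
\p_x(|S_j|\le K\sqrt n)\ge c/2\quad\text{for all $j\le n$ and $\nu$-almost all $x$.}
\end{equation}

\noindent{\it Step 1. A weak moment of order $2$.} By \eqref{small} and the Markov property, as in Ottaviani's inequality,
\[
\p\Big(\max_{k\le n}|S_k|>t+K\sqrt n\Big)\le\frac2c\,\p(|S_n|>t).
\]
So $n^{-1/2}\max_{k\le n}|S_k|$ is tight. In particular, there is $K'\ge1$ such that $\p(\max_{k\le n}|X_k|>K'\sqrt n)\le1/32$ for all $n$. For $t\ge2K'$, Lemma \ref{lemBC} with $n=[(t/K')^2]$ thresholds equal to $t$ gives $32nG(t)\le C+2nG(t/2)$. Thus
\[
t^2G(t)\le C+\tfrac14(t/2)^2G(t/2),
\]
and $t^2G(t)$ is bounded. It follows that $X_1\in\mathbb L^q$ for $q=3/2$, and that $\E(\max_{k\le n}|X_k|)\ll\sqrt n$.

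\medskip\noindent{\it Step 2. The martingale part is in $\mathbb L^2$.} Lemma \ref{lemmax} with $r=1$ now gives $\E|S_n|\ll\sqrt n$. Apply Lemma \ref{lemmart} with $q=3/2$. The martingale
\[
M_n=\sum_{k\le n}D_k=S_n+u(W_n)-u(W_0)
\]
satisfies $\E|M_n|\ll\sqrt n$. We conclude as in Esseen-Janson \cite{EJ}. Burkholder's inequality $t\,\p(\sum_{k\le n}D_k^2>t^2)\le3\E|M_n|$ shows that $n^{-1}\sum_{k\le n}D_k^2$ is tight. By the ergodic theorem, $D_1\in\mathbb L^2$.

\medskip\noindent{\it Step 3. The function $u$ is bounded above.} By \eqref{pointwise} and Lemma \ref{lemVL}, there is a basis of persistent unit vectors $e_i$ such that $\sum_n\E|X_{n,e_i}-X_n|<\infty$. For every unit $x$,
\[
\log\|A_nx\|\le C+\max_i\log\|A_ne_i\|\le C+S_n+\sum_{i=1}^d\sum_{k\le n}|X_{k,e_i}-X_k| .
\]
Take expectations and let $n\to\infty$. Since $\E(S_n)=0$, we get $u\le C_0$ a.e., for some $C_0\ge0$.

\medskip\noindent{\it Step 4. The function $u$ is in $\mathbb L^2(\nu)$.} Let $P$ be the transition operator of $(W_n)$. Under $\p_x$, we have $|u(x)|\le|S_n|+|M_n|+|u(W_n)|$, and $|u|\le2C_0-u$ by Step 3. Integrating over the event in \eqref{small} with $j=n$, we obtain
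\begin{equation}\label{ubound}
\frac c2|u(x)|\le K\sqrt n+\E_x|M_n|+2C_0+|P^nu(x)| .
\end{equation}
Put $U=|u|^q$, which is in $\mathbb L^1(\nu)$. Since $P^nu(x)=\sum_{k>n}\E_x(X_k)$, \eqref{pointwise} and H\"older's inequality give
\[
|P^nu(x)|^q\le C\sum_{k>n}\rho^k\big(1+\E_x|X_k|^q\big)\le C\sum_{k>n}\rho^k\big(1+\E_x|D_k|^q+P^{k-1}U(x)+P^kU(x)\big).
\]
By Step 2, the functions $x\mapsto\E_x|D_k|^q$ are bounded in $\mathbb L^{2/q}(\nu)$, and $x\mapsto\E_x|M_n|$ is in $\mathbb L^2(\nu)$. So \eqref{ubound} yields
\[
U\le H_n+Q_nU,\qquad Q_n=C\sum_{k\ge n}\rho^kP^k,
\]
where $H_n\in\mathbb L^{2/q}(\nu)$ and $C$ does not depend on $n$. For $n$ large, the positive operator $Q_n$ has norm at most $1/2$ on $\mathbb L^1(\nu)$ and on $\mathbb L^{2/q}(\nu)$. By iteration, $U\le\sum_{j\ge0}Q_n^jH_n$, which belongs to $\mathbb L^{2/q}(\nu)$. Hence $u\in\mathbb L^2(\nu)$, and $X_1=D_1-u(W_1)+u(W_0)$ is in $\mathbb L^2$. \qed

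\section{Appendix}

We collect here some consequences of the multiplicative ergodic theorem. They are classical for invertible matrices (see \cite{FK,AG}). We include the proofs, since our matrices may be singular.

\begin{Lemma}\label{lemtri}
For a stationary ergodic sequence of block triangular matrices with integrable $\log^+$ of the norm, the top exponent is the largest top exponent of the diagonal blocks.
\end{Lemma}
\noindent{\bf Proof.} It suffices to consider two blocks, and the lower bound is clear. Multiplying the off-diagonal block by $t>0$ is a conjugation. So the exponent is at most $n^{-1}\E\log\|A_n^{(t)}\|$, where $A_n^{(t)}$ is the modified product. Let $t\to0$, using Fatou's lemma, and then let $n\to\infty$. \qed

\begin{Lemma}\label{lemOs}
Assume {\rm (H)}. There are unit vectors $x_n$ and $y_n$, which are fixed measurable functions of $(\eps_{n-k})_{k\ge0}$ and of $(\eps_{n+k})_{k\ge1}$ respectively, such that almost surely:
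\begin{enumerate}
\item[(a)] $\|A_nv\|/\|A_n\|\to|\langle y_0,v\rangle|$ and $\|A_{-n,0}^Tv\|/\|A_{-n,0}\|\to|\langle x_0,v\rangle|$, uniformly in the unit vector $v$.
\item[(b)] $\langle y_0,v\rangle=0$ if and only if $\limsup n^{-1}\log\|A_nv\|\le\lambda_2$. In particular, $\langle y_0,v\rangle=0$ if and only if $\langle y_n,A_nv\rangle=0$.
\item[(c)] $\eps_nx_{n-1}$ is a non-zero multiple of $x_n$, and $\langle y_0,x_0\rangle\ne0$.
\end{enumerate}
Moreover, $\E(\log\|\eps_1x_0\|)=\lambda$.
\end{Lemma}
\noindent{\bf Proof.} The one-sided multiplicative ergodic theorem \cite{Ru} does not require invertibility. It states that $(A_n^TA_n)^{1/2n}$ converges to a symmetric matrix with eigenvalues $e^{\lambda_i}$, whose eigenspaces determine the growth rates of all vectors. Let $y_0$ be its top eigenvector. Then (b) holds. The top right singular direction of $A_n$ tends to that of $y_0$, and $s_2(A_n)/s_1(A_n)\to0$. This gives the first half of (a).

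The same argument for $\eps_0^T,\eps_{-1}^T,\dots$ defines $x_0$ and gives the second half. By (b) for this sequence, $\langle x_1,v\rangle=0$ if and only if $\langle\eps_1x_0,v\rangle=0$. So $\eps_1x_0$ is a non-zero multiple of $x_1$.

In stationary orthonormal bases with first vector $x_n$, the matrices are block triangular. The product of the lower blocks between the times $-n$ and $0$ has the norm of $A_{-n,0}^T$ restricted to $x_0^\perp$, so its exponent is at most $\lambda_2$. By Lemma \ref{lemtri}, $\E(\log\|\eps_1x_0\|)=\lambda$. By the ergodic theorem and (b), $\langle y_0,x_0\rangle\ne0$. \qed

\begin{Lemma}\label{lemVL}
Assume {\rm (H)}. There is a smallest invariant subspace $V$ with exponent $\lambda$. It has a largest proper invariant subspace $L$, whose exponent is less than $\lambda$. The actions on $V$ and $V/L$ satisfy {\rm (H)}, and the latter is irreducible. If $V=\R^d$, the law of $x_0$ is not carried by a proper subspace.
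\end{Lemma}
\noindent{\bf Proof.} Let $U$ and $U'$ be invariant with exponent $\lambda$. If $U\cap U'$ had a smaller exponent, then $U/(U\cap U')$ and $(U+U')/U$ would both have exponent $\lambda$, by Lemma \ref{lemtri}. Their tensor product would be a subquotient of $\wedge^2\R^d$ with exponent $2\lambda>\lambda_1+\lambda_2$, which is impossible. So $V$ exists.

The proper invariant subspaces of $V$ have exponent less than $\lambda$, and so does their sum $L$. Hence $L\neq V$, and $V/L$ is irreducible with exponent $\lambda$. Singular values do not increase on passing to a subquotient, so (H) is inherited. Finally, the span of the support of the law of $x_0$ is invariant and has exponent $\lambda$, by Lemma \ref{lemOs} (c). So it contains $V$. \qed

\begin{Lemma}\label{lemupper}
Let $(g_n)$ be iid matrices with $\log^+\|g_1\|\in\mathbb L^p$, $p>2$, and with top exponent less than $\alpha\in\R$. Then
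\[
\max_{0\le k\le j\le n}\big(\log\|g_j\cdots g_{k+1}\|-\alpha(j-k)\big)=o(n^{1/p})\quad\text{a.s.}
\]
\end{Lemma}
\noindent{\bf Proof.} Choose an integer $b$, and then $K$, so that the iid variables $Y_i=\max(\log\|g_{ib}\cdots g_{(i-1)b+1}\|,-K)$ have mean less than $\alpha b$. They are in $\mathbb L^p$. By \cite{KMT,Ma76}, the partial sums of the $Y_i-\alpha b$ are within $o(n^{1/p})$ of a Gaussian random walk with negative drift. So their largest increase before time $n$ is $o(n^{1/p})$. The two incomplete blocks at the ends of $g_j\cdots g_{k+1}$ contribute at most $2b(|\alpha|+\max_{i\le n}\log^+\|g_i\|)$, which is $o(n^{1/p})$ a.s. \qed

\end{document}
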